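\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\bf 1}}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}
\title[Critical threshold autoregressions]{Recurrence of critical threshold
autoregressions with infinite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A first order threshold autoregression with critical parameters is known to be
null recurrent if its noise has finite variance. We prove that a moment of some
order $p<2$ always suffices, with no regularity assumption on the tails. If the
slopes are $1$ and $-a$, the optimal order satisfies
$2-p\asymp 1/(1+\log^+a)$. We identify the parameters for which a finite mean
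suffices, and show that $3/2$ is the exact order when $a\le1$ and the left tail
of the noise is log-convex. For noise with power tails we find the boundary
between recurrence and transience.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

A \emph{first order threshold autoregression}, or SETAR model, is a Markov chain
\begin{equation}\label{e:model}
X_{n+1}=f(X_n)+\eps_{n+1},\qquad n\ge0,
\end{equation}
where $f:\R\to\R$ is piecewise affine with finitely many pieces. Thus
$f(x)=\theta_+x+\phi_+$ near $+\infty$ and $f(x)=\theta_-x+\phi_-$ near
$-\infty$. The $\eps_n$ are independent copies of a random variable $\eps$ which
is \emph{admissible}, meaning that it has mean zero and a strictly positive
density. We call $X$ \emph{recurrent} if, from every starting point, it a.s.\
visits any given set of positive Lebesgue measure infinitely often. Otherwise
$|X_n|\to\infty$ a.s.\ (Lemma \ref{l:dichotomy}) and we call $X$
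\emph{transient}.

Chan, Petruccelli, Tong and Woolford \cite{CPTW} found the parameters for which
$X$ is positive recurrent. They proved transience for some of the others and
conjectured null recurrence for the rest. Guo and Petruccelli \cite{GP}
corrected the conjecture and completed the classification under the assumption
$\E\eps^2<\infty$; see also \cite[Section 9.5 and Appendix B]{MT}. Up to the
symmetry $X\mapsto-X$, their null recurrent parameters are the following.
\begin{itemize}
\item[(C1)] $\theta_+=1$, $\phi_+=0$ and $\theta_-=-a$, where $a>0$.
\item[(C2)] $\theta_+=-1/a$, $\theta_-=-a$ and $\phi_-=a\phi_+$, where $a>0$.
\item[(C3)] $\theta_+=1$, $\phi_+=0$, and either $0\le\theta_-<1$, or
$\theta_-=1$ and $\phi_-\ge0$.
\end{itemize}
We call these parameters \emph{critical}. By \cite{CPTW}, a critical chain is
never positive recurrent. In this paper we study the question left by this
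classification: is a critical chain still recurrent when the variance is
infinite, and how many moments does it need? Our first main result says that it
never needs two.

\begin{thm}\label{t:moment}
There is an absolute constant $c>0$ with the following property. Assume
{\rm(C1)} or {\rm(C2)} and put $\theta:=|\theta_+|\vee|\theta_-|$. If
$$
\E|\eps|^p<\infty\qquad\text{for}\quad p=2-\frac{c}{\log(2\theta)},
$$
then $X$ is recurrent.
\end{thm}

For a critical $f$, let $p^*$ be the infimum of all $p\ge1$ such that $X$ is
recurrent for every admissible noise with $\E|\eps|^p<\infty$.

\begin{thm}\label{t:sharp}
(1) A critical chain is recurrent for every admissible noise if and only if
{\rm(C3)} holds, or {\rm(C2)} holds with $a=1$. For all other critical
parameters, $1<p^*<2$.

\noindent
(2) In case {\rm(C1)},
$$
\frac32+\frac1\pi\arctan\Big(\frac{\log^+a}{\pi}\Big)\le p^*\le
2-\frac{c}{\log2+\log^+a}.
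$$
In particular $2-p^*\asymp1/(1+\log^+a)$ for $a\in(0,\infty)$.
\end{thm}

So the dependence on $\theta$ in Theorem \ref{t:moment} has the right order, and
no fixed $p<2$ works for all slopes. Note also that $p^*$ jumps from $1$ to at
least $3/2$ as soon as $\theta_-$ becomes negative. Under a shape condition on
the noise, the value $3/2$ is exact for all $a\le1$.

\begin{thm}\label{t:logconvex}
Assume {\rm(C1)}, and consider admissible noises for which
$r\mapsto\P(\eps<-r)$ is log-convex on $[0,\infty)$.

\noindent
(1) If $a\le1$ and $\E(\eps^-)^{3/2}<\infty$, then $X$ is recurrent.

\noindent
(2) For every $a>0$ and $p\in[1,3/2)$ there is such a noise with
$\E|\eps|^p<\infty$ for which $X$ is transient.
\end{thm}

Our last result covers the usual heavy-tailed laws. Suppose that the density
$\rho$ of $\eps$ satisfies
\begin{equation}\label{e:power}
\lim_{x\to\pm\infty}|x|^{1+\alpha}\rho(x)=c_\pm\in[0,\infty),\qquad
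\alpha\in(1,2),\quad c_++c_->0 .
\end{equation}
Put
$$
D(c_+,c_-,a):=c_-\log a+\pi\,\frac{c_++c_-\cos(\pi\alpha)}{\sin(\pi\alpha)}
$$
and
$$
\Lambda:=\begin{cases}
D(c_+,c_-,a)&\text{in case (C1)},\\
D(c_+,c_-,a)+a^\alpha D(c_-,c_+,1/a)&\text{in case (C2)}.
\end{cases}
$$

\begin{thm}\label{t:power}
Assume \eqref{e:power} and {\rm(C1)} or {\rm(C2)}. Then $X$ is recurrent if
$\Lambda<0$ and transient if $\Lambda>0$.
\end{thm}

For example, take (C1) and Student noise with $\alpha$ degrees of freedom. Then
the transition occurs at $\log a=\pi\tan(\pi(\alpha-1)/2)$. We do not treat the
case $\Lambda=0$, and we do not determine the exact value of $p^*$ in (C1) or
(C2) when $a\ne1$.

The closest earlier results concern slopes of modulus one. Case (C1) with $a=1$
is the reflected random walk. Peign\'e and Woess \cite{PW} proved that it is
recurrent if $\E(\eps^-)^{3/2}<\infty$, and that this is almost sharp. They used
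an explicit invariant measure, and we know of none for other slopes. The papers
\cite{CPTW,GP} allow the law of the noise to depend on the regime, which we do
not. With two laws, the case $f(x)=x$ becomes the oscillating random walk of
\cite{Ke,RF}. Menshikov, Petritis and Wade \cite{MPW} classified such walks with
one-sided or symmetric power tails by a cotangent criterion. Our proof of
Theorem \ref{t:power} uses power Lyapunov functions in the same spirit. The
quantity $D/\alpha$ appears in Kim, Song and Vondra\v{c}ek
\cite[Theorem 1.1]{KSV}, as the mean of the Lamperti transform of a stable
process resurrected at $a$ times its overshoot. For the use of overshoots in
recurrence problems see also \cite{Bo}.

The main difficulty lies in Theorem \ref{t:moment}. A moment of order close to
$2$ makes the underlying walk nearly Gaussian at most scales, but at the
remaining scales it may push the chain outwards. We need a lower bound on the
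probability of a small overshoot which holds for \emph{every} starting point.
We derive one from the harmonic renewal measure (Lemma \ref{l:harmonic} and
Proposition \ref{p:descent}). We then construct a Lyapunov function whose growth
is slowed down at the exceptional scales.

{\bf Organization of the paper}:
Section \ref{s:prelim} reduces $f$ to a normal form and collects facts on ladder
heights. Section \ref{s:overshoot} contains the overshoot estimates and the
proof of Theorem \ref{t:moment}. Theorems \ref{t:logconvex} and \ref{t:power}
are proved in Section \ref{s:regular}, and Theorem \ref{t:sharp} in Section
\ref{s:optimal}. A local limit estimate is proved in the appendix.

{\bf Notation}:
We write $x^\pm:=(\pm x)\vee0$ and $F_a(x):=x^++ax^-$. The law of the chain
started at $x$ is $\P_x$. The relation $\asymp$ means that the ratio of the two
sides lies between two positive absolute constants. In Section
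\ref{s:overshoot} and the appendix, $c,C,c_i,C_i$ are positive absolute
constants, while $O(1)$, $o(1)$ and the word ``large'' may depend on the step
distribution and on the parameters.

\section{Preliminaries}\label{s:prelim}

\subsection{Reduction to a normal form}

\begin{lemma}\label{l:dichotomy}
If some compact set is hit a.s.\ from every starting point, then $X$ is
recurrent. Otherwise $|X_n|\to\infty$ a.s.\ from every starting point. In
particular, changing $f$ on a compact set does not affect recurrence.
\end{lemma}
\pf
Let $A$ be compact and let $B$ have positive measure. The function
$y\mapsto\P(y+\eps\in B)$ is continuous and positive, and $f(A)$ is bounded.
Hence $\inf_{x\in A}\P_x(X_1\in B)>0$, and the first claim follows from the
conditional Borel--Cantelli lemma. In the other case, for each compact $A$ the
function $h(x):=\P_x(X_n\notin A\text{ for all }n\ge0)$ is positive somewhere.
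Since $h(x)\le\E_xh(X_1)$, it is bounded away from zero on a set of positive
measure. So each visit to $A$ is the last one with probability bounded away from
zero, and $A$ is visited finitely often.
\qed

We will use the Foster--Lyapunov criteria in the following form.

\begin{lemma}\label{l:foster}
Let $W:\R\to[0,\infty)$ be measurable.

\noindent
(1) Suppose that $W(x)\to\infty$ as $|x|\to\infty$, and that $T\ge1$ is an a.s.\
finite stopping time with $\E_xW(X_T)\le W(x)$ for large $|x|$. Then $X$ is
recurrent.

\noindent
(2) Suppose that $W(x)\to0$ as $|x|\to\infty$, that $W$ is bounded away from zero
on compact sets, and that $\E_xW(X_1)\le W(x)$ for large $|x|$. Then $X$ is
transient.
\end{lemma}
\pf
Let $A$ be a compact set outside which the inequality holds. In (1), observe
$W(X)$ at the iterates of $T$ and stop when the observed position is in $A$.
This gives a nonnegative supermartingale, which cannot tend to infinity. If $X$
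were transient, it would therefore hit $A$ a.s.\ from every point, contradicting
Lemma \ref{l:dichotomy}. In (2), optional stopping shows that $A$ is hit with
$\P_x$-probability at most $W(x)/\inf_AW$, which is less than $1$ for large
$|x|$.
\qed

In cases (C1) and (C2), both affine branches of $f$ fix the point
$\phi_-/(1+a)$. We move the origin to this point. By Lemma \ref{l:dichotomy} we
may then assume, and always will, that
\begin{equation}\label{e:normal}
f(x)=F_a(x)\ \text{ in case (C1)},\qquad f(x)=ax^--x^+/a\ \text{ in case (C2)}.
\end{equation}

\subsection{Ladder heights}\label{ss:ladder}
Let $S_n$ be a random walk with admissible step $\xi$ and $S_0=0$, and let
$\varphi(t):=\E e^{it\xi}$. Let $0=R_0<R_1<\cdots$ be the successive record
values of $-S$. Put
$$
H:=R_1,\qquad U(\cdot):=\sum_{k\ge0}\P(R_k\in\cdot),\qquad U(r):=U([0,r]),\qquad
m(r):=\E(H\wedge r).
$$
The same objects for the records of $S$ are $\widehat H$, $\widehat U$ and
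$\widehat m$. For $x\ge0$ define the \emph{overshoot}
$$
O_x:=\min\{R_k-x:\ R_k>x\}.
$$
Thus $-O_x$ is the first negative value of $x+S_n$. We need the Wiener--Hopf
factorization, the duality formula and the Spitzer--Baxter identity
\cite[Chapters XII and XVIII]{Fe}:
\begin{align}
1-\varphi(t)&=(1-\E e^{it\widehat H})(1-\E e^{-itH}),\label{e:WH}\\
\P(H>r)&=\int_{[0,\infty)}\P(\xi<-r-y)\,\widehat U(dy),\qquad r\ge0,
\label{e:dual}\\
\sum_{n\ge1}\frac1n\P(-S_n\in B)&=\sum_{k\ge1}\frac1k\P(R_k\in B),\qquad
B\subset(0,\infty).\label{e:SB}
\end{align}
The right-hand side of \eqref{e:SB} is the harmonic renewal measure of
\cite{GOT}. We also use the renewal bounds
\begin{equation}\label{e:renewal}
\frac r{m(r)}\le U(r)\le\frac{2r}{m(r)},\quad U([u,u+r])\le U(r),\quad
\P(O_x>r)\le U(x)\P(H>r),
\end{equation}
and their analogues for $\widehat U$. The first is \cite[Lemma 1]{Er}. The second
follows from the strong Markov property and the third is a union bound.

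In case (C1) take $\xi=\eps$. Under $\P_x$ we have $X_n=F_a(x)+S_n$ for $n\ge1$,
up to and including the first such $n$ with $X_n<0$. So the successive negative
values $-Z_n$ of $X$ form a Markov chain, and
\begin{equation}\label{e:Z}
\text{given }Z_n=z,\text{ the variable }Z_{n+1}\text{ has the law of }O_{az}.
\end{equation}

\section{Overshoot estimates under a moment condition}\label{s:overshoot}

We keep the notation of Subsection \ref{ss:ladder}. Put
$$
K(r):=\E[\xi^2;|\xi|\le r],\qquad G(r):=r\,\E[|\xi|;|\xi|>r],
$$
$$
v(r):=K(r)+G(r)=\E[|\xi|(|\xi|\wedge r)],\qquad
d_j:=\log\frac{v(2^j)}{v(2^{j-1})}\in[0,\log2],\quad j\ge1 .
$$
Since $v(r)-v(r/2)\ge G(r)/2$, we have
\begin{equation}\label{e:GK}
G(2^j)\le2d_j\,v(2^j),\qquad K(2^j)\ge(1-2d_j)\,v(2^j).
\end{equation}
If $\E|\xi|^p<\infty$ with $p\in[1,2]$, then $v(r)\le r^{2-p}\E|\xi|^p$, and so
\begin{equation}\label{e:sumd}
d_1+\dots+d_n\le(2-p)n+O(1).
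\end{equation}
The moment assumption will be used only through \eqref{e:sumd}.

\subsection{Large overshoots}

\begin{lemma}\label{l:upper}
For $j\ge1$ we have $U(2^j)\P(H>2^j)\le192\,d_j$. Moreover, for $1\le i\le j$
and $0\le x\le2^i$,
$$
\P(O_x>2^j)\le2^{1+i-j}\exp\Big(192\sum_{l=i}^{j-1}d_l\Big).
$$
\end{lemma}
\pf
Let $r=2^j$. By \eqref{e:renewal}, $|1-\E e^{-iH/r}|\le2m(r)/r\le4/U(r)$, and
similarly for $\widehat H$. As $1-\cos u\ge u^2/3$ for $|u|\le1$, \eqref{e:WH}
gives
$$
\frac{K(r)}{3r^2}\le|1-\varphi(1/r)|\le\frac{16}{U(r)\widehat U(r)} .
$$
Splitting the integral in \eqref{e:dual} into intervals of length $r$, we get
$$
\P(H>r)\le\widehat U(r)\sum_{k\ge1}\P(|\xi|>kr)\le\widehat U(r)G(r)/r^2 .
$$
Hence $U(r)\P(H>r)\le48\,G(r)/K(r)$. By \eqref{e:GK} this is at most $192\,d_j$
if $d_j\le1/4$. If $d_j>1/4$, we use instead that
$U(r)\P(H>r)\le U(r)m(r)/r\le2$.

Next, \eqref{e:renewal} gives
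$$
m(2r)\le m(r)+r\P(H>r)\le m(r)\big(1+U(r)\P(H>r)\big)\le m(r)e^{192d_j}
$$
and $\P(O_x>2^j)\le U(2^i)\P(H>2^j)\le2^{1+i-j}m(2^j)/m(2^i)$. Together these
prove the second claim.
\qed

\subsection{Small overshoots}
The next lemma reduces lower bounds for the overshoot to lower bounds for the
walk without killing.

\begin{lemma}\label{l:harmonic}
For $0<y\le u$,
$$
\P(O_u\le y)\ge c\,\Big(\sum_{n\ge1}\frac1n\,\P\big(-S_n\in(u,u+y]\big)\Big)^2 .
$$
\end{lemma}
\pf
Let $\nu:=\min\{k:R_k>u\}$ and let $N$ be the number of $k$ with
$R_k\in(u,u+y]$. Then $N=0$ unless $O_u\le y$, and the conditional mean of $N$
given $\nu$ and $R_\nu$ is at most $U(y)$. We use \eqref{e:SB}, the bound
$1/k\le2\log(1+1/k)$ and Jensen's inequality. They show that the sum in the
statement equals
$$
\E\sum_{k=\nu}^{\nu+N-1}\frac1k\le2\,\E\log\Big(1+\frac N\nu\Big)
\le2\,\E\Big[\log\Big(1+\frac{U(y)}\nu\Big);\,O_u\le y\Big].
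$$
Since $u\ge y$,
$$
\P(\nu\le k)\le\P(R_k>y)\le\frac{\E(R_k\wedge y)}y\le\frac{k\,m(y)}y
\le\frac{2k}{U(y)} .
$$
Thus $\P(U(y)/\nu\ge t)\le2/t$ for all $t>0$, and
$\E\log^2(1+U(y)/\nu)\le C$. The Cauchy--Schwarz inequality completes the proof.
\qed

Given $\eta_0>0$, call an index $j\ge1$ \emph{Gaussian} if
\begin{equation}\label{e:gaussian}
\sum_{l=j-t+1}^{j}d_l\le\eta_0t\qquad\text{for }t=1,\dots,j .
\end{equation}
The following lemma, which we prove in the appendix, fixes $\eta_0$.

\begin{lemma}\label{l:llt}
There are absolute constants $\eta_0\in(0,10^{-3}]$ and $c>0$ such that for every
large Gaussian $j$, with $z:=2^j$,
$$
\P\big(-S_n\in(u,u+y]\big)\ge c\,y/z
$$
whenever $z^2\le nv(z)\le2z^2$, $0\le u\le2z$ and $z^{2/3}/2\le y\le z$.
\end{lemma}

Put $b_j:=d_j$ if $j$ is Gaussian and $b_j:=1$ otherwise, so that $d_j\le b_j$.
To count the non-Gaussian indices in $[1,n]$, take the largest one, remove an
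interval $(j-t,j]$ violating \eqref{e:gaussian}, and repeat to the left of this
interval. The removed intervals are disjoint, so there are at most
$\eta_0^{-1}(d_1+\dots+d_n)$ such indices. Hence \eqref{e:sumd} implies
\begin{equation}\label{e:sumb}
b_1+\dots+b_n\le C(2-p)n+O(1).
\end{equation}

\begin{prop}\label{p:descent}
There is an absolute constant $C_1\ge192$ such that for every large Gaussian $j$
and every integer $i$ with $2j/3\le i<j$,
$$
Q(i,j):=\inf_{0\le x\le2^j}\P(O_x\le2^i)\ge
\exp\Big(-C_1\sum_{l=i}^{j-1}b_l\Big).
$$
\end{prop}
\pf
We use the notation $Q(i,j)$ for all $i<j$. We first claim that
\begin{equation}\label{e:super}
Q(i,j)\ge Q(i,l)\,Q(l,j),\qquad i<l<j .
\end{equation}
For $x\le2^l$ the required bound is clear. Let $2^l<x\le2^j$. With probability at
least $Q(l,j)$, the first $R_k$ beyond $x-2^l$ lies in $(x-2^l,x]$. Restarting
the renewal process at this point gives \eqref{e:super}.

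If $l$ is Gaussian, then $d_l\le10^{-3}$. So \eqref{e:renewal} and Lemma
\ref{l:upper} give
\begin{equation}\label{e:onestep}
Q(l,l+1)\ge1-2U(2^l)\P(H>2^l)\ge1-384\,d_l\ge e^{-768b_l}.
\end{equation}

Now let $l$ be a large Gaussian index and $2l/3\le k<l$. Put $z=2^l$ and
$y=2^{k-1}$. For $0\le x\le z$ we have $\{O_{x+y}\le y\}\subset\{O_x\le2^k\}$.
We apply Lemmas \ref{l:harmonic} and \ref{l:llt} with $u=x+y$. Since
$z^2/v(z)\ge z/\E|\xi|$ is large, the sum of $1/n$ over the range in Lemma
\ref{l:llt} is at least $1/2$. We obtain
\begin{equation}\label{e:run}
Q(k,l)\ge c\,4^{k-l}\ge e^{-C(l-k)} .
\end{equation}

Finally, split $[i,j)$ into single Gaussian indices and maximal runs $[k,l)$ of
non-Gaussian ones. Since $j$ is Gaussian, so is the right endpoint $l$ of each
run, and $l-k=b_k+\dots+b_{l-1}$. The result follows from
\eqref{e:super}--\eqref{e:run}.
\qed

\subsection{A Lyapunov function}

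\begin{prop}\label{p:lyapunov}
There is an absolute constant $c_0\in(0,1]$ with the following property. Let
$L\ge3$ be an integer, let $0\le(2-p)L\le c_0$, and suppose that
$\E|\xi|^p<\infty$. Then there is a nondecreasing function $\psi$ on
$[0,\infty)$ with $0\le\psi(x)\le4x^{1/3}$ and
$$
\lim_{x\to\infty}\big(\psi(x)-\E\psi(2^LO_x)\big)=\infty .
$$
\end{prop}
\pf
Fix an absolute constant $\delta\in(0,1/8]$ such that
\begin{equation}\label{e:delta}
\sum_{t\ge1}2^t\big((2\delta)\wedge(32\cdot4^{-t})\big)\le\frac14 ,
\end{equation}
and put $\eta:=\delta/C_1$. Let $x_k:=2^{kL}$. Put
$B_k:=\sum_{l=kL}^{(k+1)L-1}b_l$ for $k\ge1$ and $B_k:=0$ for $k\le0$. Call
$k\ge1$ \emph{good} if
\begin{equation}\label{e:good}
\sum_{|i-k|\le t}B_i\le\eta t\qquad\text{for all integers }t\ge1,
\end{equation}
and \emph{bad} otherwise. Let $N(n)$ be the number of bad indices in $[1,n]$.

\smallskip\noindent
{\bf Step 1: Bad indices are rare.}
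By \eqref{e:sumb}, $\sum_{i\le n}B_i\le\beta n+O(1)$ with $\beta=Cc_0$. Choose
$c_0$ so that $18\beta/\eta\le1/200$. If $k\le n$ and $t$ violate
\eqref{e:good}, then $\eta t\le\beta(n+t)+O(1)$, so $k+t\le2n+O(1)$. Choose one
violating interval $[k-t,k+t]$ for each bad $k\le n$. It contains at most $3t$
integers. By Vitali's covering lemma, some disjoint subfamily contains at least
$N(n)/3$ integers. Therefore
$$
N(n)\le\frac9\eta\sum_{i\le2n+O(1)}B_i\le\frac n{200}+O(1),
$$
and $N(n)\le n/100$ for large $n$.

Let $k^*$ be the least good index in $[k,\infty)$. Define
$$
\mu_k:=2^ke^{-5N(k^*)},\qquad\psi(x):=\sum_{k\ge1}\mu_k\1_{(x>x_{k-1})} .
$$
Then $\mu_{k+t}\le2^t\mu_k$ for $t\ge0$, and $\mu_h\to\infty$ along good indices
$h$. For $x\in(x_{k-1},x_k]$ with $k\ge1$ we have
$\psi(x)\le2^{k+1}\le4x^{1/3}$ and
\begin{equation}\label{e:drift}
\psi(x)-\E\psi(2^LO_x)=\sum_{i=1}^k\mu_i\P(O_x\le x_{i-2})
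-\sum_{i>k}\mu_i\P(O_x>x_{i-2}).
\end{equation}
We show that for large $k$ this is at least $\mu_h/2$, where $h:=k^*$.

\smallskip\noindent
{\bf Step 2: Estimates from a good index.}
Since $b_{hL}\le B_h\le\eta<1$, the index $hL$ is Gaussian. As $x\le x_h$,
Proposition \ref{p:descent}, Lemma \ref{l:upper} and \eqref{e:good} give
\begin{align}
\P(O_x\le x_{h-t})&\ge e^{-\delta t},&&1\le t\le h/3,\label{e:down}\\
\P(O_x>x_{h+t})&\le2^{1-tL}e^{\delta t}\le2\cdot4^{-t},&&t\ge0 .\nonumber
\end{align}
Hence $\P(O_x>x_{h+t-2})\le(2\delta)\wedge(32\cdot4^{-t})$ for $t\ge1$. By
\eqref{e:delta},
\begin{equation}\label{e:loss}
\sum_{i>h}\mu_i\P(O_x>x_{i-2})\le\mu_h/4 .
\end{equation}

\smallskip\noindent
{\bf Step 3: Conclusion.}
Suppose that $k$ is good, so that $k=h$. By \eqref{e:down}, the first sum in
\eqref{e:drift} is at least $\mu_he^{-2\delta}\ge3\mu_h/4$. The claim follows
from \eqref{e:loss}.

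Suppose that $k$ is bad. Let $g$ be the last good index before $k$ and put
$w:=h-g-1$, so that $1\le w\le h/100$. By definition,
$$
\mu_h=2^{w+1}e^{-5w}\mu_g,\qquad\mu_i=2^{i-h}\mu_h\quad\text{for }g<i\le h .
$$
By \eqref{e:loss}, the second sum in \eqref{e:drift} is at most $3\mu_h$. In the
first sum we keep only the term $i=g$ and use \eqref{e:down} with $t=w+3$. This
term is at least
$$
\mu_ge^{-\delta(w+3)}\ge\mu_ge^{-w}=\tfrac12(e^4/2)^w\mu_h\ge13\mu_h ,
$$
and the claim follows again.
\qed

\noindent
\textbf{Proof of Theorem \ref{t:moment}:}
Let $L:=\lceil\log_2(8\theta)\rceil$. Since $\theta\ge1$, we have
$3\le L\le4\log_2(2\theta)$. With $c:=c_0(\log2)/4$ it follows that
$(2-p)L\le c_0$.

In case (C1), take $\psi$ from Proposition \ref{p:lyapunov} with $\xi=\eps$. Put
$W:=\psi\circ F_a$ and $T:=\min\{n\ge1:X_n<0\}$. For large $|x|$,
$$
\E_xW(X_T)=\E\psi(aO_{F_a(x)})\le W(x),
$$
so $X$ is recurrent by Lemma \ref{l:foster}.

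In case (C2) we may assume $a\ge1$, because $X\mapsto-X$ replaces $a$ by $1/a$.
Let $S$ have the admissible steps $\xi_n:=\eps_{2n}-a\eps_{2n-1}$, and take the
corresponding $\psi$. Put
$$
W(x):=\psi(x)\quad(x\ge0),\qquad W(x):=\psi(2a|x|)+1\quad(x<0).
$$
If $X_0=x<0$, let $T:=1$, so that $X_T=a|x|+\eps_1$. On $\{|\eps_1|\le a|x|\}$ we
have $W(X_1)\le W(x)-1$. On the complement, $W(X_1)\le\psi(4a|\eps_1|)+1$, which
is integrable. Hence $\E_xW(X_T)\le W(x)-1+o(1)$ as $x\to-\infty$.

If $X_0=x\ge0$, let $T:=2\sigma$, where
$$
\sigma:=\min\{n\ge1:\ X_{2n-1}>0\text{ or }X_{2n}<0\}.
$$
For $n<\sigma$ we have $X_{2n}=x+S_n\ge0$. Thus $\sigma<\infty$ a.s.\ and
$x+S_\sigma\ge-O_x$. Put $\zeta:=|\eps_{2\sigma}|\1_{(X_{2\sigma-1}>0)}$. The
event $\{\sigma=n,\,X_{2n-1}>0\}$ is independent of $\eps_{2n}$, so
$\E\zeta\le\E|\eps|$. If $X_{2\sigma-1}\le0$, then $X_T=-O_x$. Otherwise
$$
0<aX_{2\sigma-1}=\eps_{2\sigma}-(x+S_\sigma)\le\zeta+O_x .
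$$
In both cases $|X_T|\le O_x+2\zeta$. Since $4a\le2^L$, for large $x$ we get
$$
\E_xW(X_T)\le\E\psi(4aO_x)+\E\psi(8a\zeta)+1\le\E\psi(2^LO_x)+O(1)\le W(x).
$$
Again Lemma \ref{l:foster} shows that $X$ is recurrent.
\qed

\section{Noise with regular tails}\label{s:regular}

\subsection{Log-convex left tails}
We use two known results. Brown \cite{Br} proved that if $r\mapsto\P(H>r)$ is
log-convex on $[0,\infty)$, then $O_x$ is stochastically increasing in $x$.
Peign\'e and Woess \cite[Section 5]{PW} proved that if $\eps$ is centred and
non-lattice and $\E(\eps^-)^{3/2}<\infty$, then the chain
$Y_{n+1}=|Y_n+\eps_{n+1}|$ a.s.\ visits every open subinterval of $(0,\infty)$
infinitely often.

\medskip\noindent
\textbf{Proof of Theorem \ref{t:logconvex}:}
(1) Mixtures of log-convex functions are log-convex, so Brown's theorem applies
by \eqref{e:dual}. Let $Z^{(a)}$ be the chain \eqref{e:Z}. For $a\le1$ and a
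common starting point, we can therefore couple so that
$Z^{(a)}_n\le Z^{(1)}_n$ for all $n$. If $a=1$, then $|X|$ is the chain $Y$
above, so $X$ is recurrent and $Z^{(1)}_n\le1$ infinitely often. Hence also
$Z^{(a)}_n\le1$ infinitely often, and Lemma \ref{l:dichotomy} gives the claim.

(2) Fix $\gamma\in(p-1,1/2)$, and let $s>1$ be chosen later. For $k\ge0$ put
$w_k:=(1-s^{-\gamma})s^{-\gamma k}$. Define the law of $\eps$ by
$$
\P(\eps<-r)=\sum_{k\ge0}\frac{w_k}{1+s^k}\,e^{-r/s^k},\qquad
\P(\eps>r)=e^{-r}\sum_{k\ge0}\frac{w_ks^k}{1+s^k},\qquad r\ge0 .
$$
This law is admissible, its left tail is log-convex, and $\E|\eps|^p<\infty$
because $p<1+\gamma$. By lack of memory, $\widehat H$ is standard exponential,
so $\widehat U(dy)=\delta_0(dy)+dy$. Now \eqref{e:dual} gives
$$
\P(H>r)=\sum_{k\ge0}w_ke^{-r/s^k}.
$$
We may thus generate each increment of $(R_k)$ by choosing a type $k$ with
probability $w_k$, and then an exponential variable of mean $s^k$.

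Suppose that $Z_n$ is exponential with mean $s^j$. An increment of type $k$
exceeds an independent exponential variable of mean $as^j$ with probability
$s^k/(s^k+as^j)$. If it does not, the remaining distance is again exponential
with mean $as^j$. Hence the increment that crosses the level $aZ_n$ has type $k$
with probability proportional to $w_ks^k/(s^k+as^j)$. Given this type and the
past, the overshoot $Z_{n+1}$ is exponential with mean $s^k$.

Start with $Z_0$ standard exponential. We have shown that $Z_n=s^{J_n}E_n$, where
each $E_n$ is standard exponential and $J$ is a Markov chain on $\{0,1,\dots\}$.
Given $J_n=j$, the increment $J_{n+1}-J_n$ has the law $q$ conditioned on
$[-j,\infty)$, where $q$ is the probability on $\mathbb Z$ with
$$
q(i)\ \propto\ \frac{s^{(1-\gamma)i}}{s^i+a}.
$$
This conditioning increases the law stochastically, so $J$ dominates a random
walk with step law $q$. As $s\to\infty$,
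$$
\sum_{i\in\mathbb Z}i\,\frac{s^{(1-\gamma)i}}{s^i+a}
=(1+o(1))s^{-\gamma}-O(s^{\gamma-1}).
$$
Since $\gamma<1/2$, this is positive for large $s$. For such $s$,
$\liminf J_n/n>0$ a.s. By the Borel--Cantelli lemma, $E_n\ge n^{-2}$ eventually.
Thus $Z_n\to\infty$, so $X$ visits $[-1,0)$ finitely often and is transient.
\qed

\subsection{Power tails}
Assume \eqref{e:power}. For $|\beta|<1$ put $V_a(x):=(F_a(x)\vee1)^\beta$ and
$$
\kappa(\beta):=\int_\R\big(F_a(1+y)^\beta-1-\beta y\big)\,
\frac{c_+\1_{(y>0)}+c_-\1_{(y<0)}}{|y|^{1+\alpha}}\,dy .
$$

\begin{lemma}\label{l:power}
As $u\to\infty$,
$$
\E V_a(u+\eps)-u^\beta=u^{\beta-\alpha}\big(\kappa(\beta)+o(1)\big).
$$
Moreover, $\kappa(0)=0$ and $\kappa'(0)=D(c_+,c_-,a)/\alpha$.
\end{lemma}
\pf
Since $\E\eps=0$, the left-hand side equals
$$
u^{\beta-\alpha}\int_\R\big((F_a(1+y)\vee u^{-1})^\beta-1-\beta y\big)\,
u^{1+\alpha}\rho(uy)\,dy .
$$
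Uniformly in $u\ge2$, the expression in parentheses is $O(y^2)$ for $|y|\le1/2$
and $O(|y|+|1+y|^\beta)$ for $|y|>1/2$. Choose $R$ so that
$|x|^{1+\alpha}\rho(x)$ is bounded for $|x|\ge R$. The region $|y|<R/u$
contributes $O(u^{\alpha-2})=o(1)$ to the integral. Dominated convergence applies
to the rest and proves the first claim.

We may differentiate $\kappa$ at $0$ under the integral sign. Note that
$\log F_a(1+y)=\log|1+y|+\1_{(y<-1)}\log a$. The last term contributes
$c_-\alpha^{-1}\log a$. Integration by parts gives
\begin{align*}
\int_0^\infty\frac{\log(1+y)-y}{y^{1+\alpha}}\,dy
&=-\frac1\alpha\int_0^\infty\frac{y^{1-\alpha}}{1+y}\,dy
=\frac\pi{\alpha\sin(\pi\alpha)},\\
\int_0^\infty\frac{\log|1-y|+y}{y^{1+\alpha}}\,dy
&=-\frac1\alpha\,\mathrm{p.v.}\!\int_0^\infty\frac{y^{1-\alpha}}{1-y}\,dy
=\frac\pi\alpha\cot(\pi\alpha).
\end{align*}
Adding the three contributions yields $\kappa'(0)$. For $c_\pm>0$ this is the
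formula of \cite[Theorem 1.1]{KSV} with return measure $\delta_a$.
\qed

\noindent
\textbf{Proof of Theorem \ref{t:power}:}
Write $u=F_a(x)$. We take $|\beta|$ small, with $\beta\Lambda<0$. In case (C1),
Lemma \ref{l:power} gives
$$
\E_xV_a(X_1)-V_a(x)=u^{\beta-\alpha}\big(\kappa(\beta)+o(1)\big),\qquad
|x|\to\infty,
$$
and $\kappa(\beta)<0$. We apply Lemma \ref{l:foster} to $W=V_a$, using part (1)
if $\beta>0$ and part (2) if $\beta<0$.

In case (C2), \eqref{e:normal} shows that under $\P_x$,
$$
V_a(X_1)=V_a(u+\eps_1)\ \text{ if }x<0,\qquad
V_a(X_1)=V_{1/a}(u-a\eps_1)\ \text{ if }x>0 .
$$
The variable $-a\eps$ satisfies \eqref{e:power} with $a^\alpha c_\mp$ in place of
$c_\pm$. By Lemma \ref{l:power},
$$
\E_xV_a(X_1)-V_a(x)=u^{\beta-\alpha}\big(\kappa_\pm(\beta)+o(1)\big),\qquad
x\to\pm\infty,
$$
where $\kappa_\pm(0)=0$ and $\kappa_+'(0)+\kappa_-'(0)=\Lambda/\alpha$.

To average the two drifts, let
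$h(x):=\operatorname{sgn}(x)(F_a(x)\vee1)^{\beta-\alpha}$. Then
$h(f(x))=-h(x)$, and $h$ is integrable for $\beta<\alpha-1$. We claim that
$\E_xh(X_1)=-(1+o(1))h(x)$. By dominated convergence, this is the contribution
of the event $\{|\eps_1|\le|f(x)|/2\}$. On its complement the density of $\eps_1$
is $O(u^{-1-\alpha})$, so the complement contributes
$O(u^{-1-\alpha})=o(u^{\beta-\alpha})$. Now put
$$
W:=V_a+\tfrac14\big(\kappa_+(\beta)-\kappa_-(\beta)\big)h .
$$
For small $|\beta|$ we have $V_a/2\le W\le2V_a$, and
$$
\E_xW(X_1)-W(x)=\tfrac12u^{\beta-\alpha}
\big(\kappa_+(\beta)+\kappa_-(\beta)+o(1)\big)<0
$$
for large $|x|$. We conclude by Lemma \ref{l:foster} as before.
\qed

\section{The optimal moment}\label{s:optimal}

\begin{prop}\label{p:mean}
If {\rm(C3)} holds, or {\rm(C2)} holds with $a=1$, then $X$ is recurrent for
every admissible noise.
\end{prop}
\pf
In case (C2) with $a=1$ we have $f(x)=-x$. In case (C3) with $\theta_-=1$ and
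$\phi_-=0$ we may take $f(x)=x$. In both cases $(X_{2n})$ is a centred random
walk, which is recurrent by the Chung--Fuchs theorem.

In the remaining cases we may take $f(x)=x$ for $x\ge0$ and
$f(x)=\theta_-x+\phi_-$ for $x<0$. The chain enters $(-\infty,0)$ a.s.\ from
every point. By L\'evy's zero-one law, it suffices to find a compact set which is
hit with probability at least $1/2$ from every $x<0$.

If $\theta_-=1$ and $\phi_->0$, then on $(-\infty,0)$ the chain is a random walk
with positive finite mean. Its ascending ladder heights have finite mean. By the
renewal theorem, the laws of its first position in $[0,\infty)$ form a tight
family over $x<0$, which gives the required set.

Let $0\le\theta_-<1$. Up to and including its first entrance to $[0,\infty)$,
the chain equals $\theta_-^ix+N_i$ at time $i$, where
$$
N_i:=\sum_{l=1}^i\theta_-^{i-l}(\phi_-+\eps_l),\qquad
\E|N_i|\le M:=\frac{|\phi_-|+\E|\eps|}{1-\theta_-}.
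$$
Put $R:=4M/(1-\theta_-)$, and let $n\ge0$ be the least integer with
$\theta_-^n|x|\le R$. By Markov's inequality,
$$
\P\big(|N_i|\ge\theta_-^i|x|\text{ for some }i<n,\text{ or }|N_n|>R\big)
\le\frac M{R(1-\theta_-)}+\frac MR\le\frac12 .
$$
Outside this event, $X_i<0$ for all $i<n$ and $|X_n|\le2R$.
\qed

\noindent
\textbf{Proof of Theorem \ref{t:sharp}:}
The upper bounds on $p^*$ follow from Theorem \ref{t:moment}, and the ``if'' part
of (1) is Proposition \ref{p:mean}. For the lower bounds, note that every choice
of $\alpha$ and $c_\pm$ in \eqref{e:power} is realized by an admissible noise,
which has all moments of order less than $\alpha$. By Theorem \ref{t:power},
$p^*\ge\alpha$ whenever $\Lambda>0$.

In case (C1), Theorem \ref{t:logconvex}(2) gives $p^*\ge3/2$. For $c_+=0$ and
$c_-=1$ we have $\Lambda=\log a+\pi\cot(\pi\alpha)$. This is positive exactly
when $\alpha<\frac32+\frac1\pi\arctan(\pi^{-1}\log a)$, which proves the lower
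bound in (2). That bound implies $2-p^*\le1/2$, and also $2-p^*\le1/\log a$ if
$a>1$.

In case (C2) with $a\ne1$,
$$
\lim_{\alpha\downarrow1}(\alpha-1)\Lambda=(c_--c_+)(1-a).
$$
Choose $c_\pm$ to make this positive. Then $\Lambda>0$ for $\alpha$ close to $1$,
so some admissible noise gives a transient chain and $p^*>1$.
\qed

\section{Appendix}

\noindent
\textbf{Proof of Lemma \ref{l:llt}:}
Let $j$ be Gaussian, $z=2^j$, $V:=v(z)$ and $z^2\le nV\le2z^2$. Note that
$V/z^2\le\E|\xi|/z\to0$. We first show that for every $\omega>0$ there is
$\eta_0\le10^{-3}$, depending only on $\omega$, such that for large Gaussian $j$,
\begin{equation}\label{e:L1}
\int_{|t|\le z^{-3/5}}\big|\varphi(t)^n-e^{-nVt^2/2}\big|\,dt\le\frac\omega z .
\end{equation}

Let $M\ge1$, let $1\le q<j$ be an integer, and put $r=2^{-q}z$. By
\eqref{e:gaussian}, $v(r)\ge e^{-q\eta_0}V$ and $d_{j-q}\le(q+1)\eta_0$. So
\eqref{e:GK} gives $V-K(r)\le5q\eta_0V$. This also bounds $K(z)-K(r)$ and $G(z)$.
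We split $\varphi(t)-1=\E[e^{it\xi}-1-it\xi]$ at $|\xi|=r$ and $|\xi|=z$ to get
$$
\Big|\varphi(t)-1+\frac{t^2K(r)}2\Big|\le\frac{|t|^3rK(r)}6
+\frac{t^2(K(z)-K(r))}2+\frac{2|t|G(z)}z .
$$
Hence, for $|t|\le M/z$,
\begin{equation}\label{e:low}
\big|\varphi(t)^n-e^{-nVt^2/2}\big|\le n\big|\varphi(t)-e^{-Vt^2/2}\big|
\le2^{1-q}M^3+30M^2q\eta_0+M^4V/z^2 .
\end{equation}

Next let $1/z\le|t|\le z^{-3/5}$, and let $k\ge1$ be the integer with
$2|t|z\le2^k<4|t|z$. For large $j$ we have $2k<j$. By \eqref{e:gaussian}, some
$l\in(j-2k,j-k]$ has $d_l\le2\eta_0$. Now put $r=2^l$. Then
$z^{1/5}/16\le r\le1/(2|t|)$ and
$$
K(r)\ge(1-4\eta_0)e^{-2k\eta_0}V\ge\tfrac12\,2^{-k/2}V\ge\tfrac14(|t|z)^{-1/2}V .
$$
If $\xi'$ is an independent copy of $\xi$, then
\begin{align*}
1-|\varphi(t)|^2&\ge\frac{t^2}3\,\E\big[(\xi-\xi')^2;\,|\xi|\vee|\xi'|\le r\big]\\
&=\frac{2t^2}3\Big(K(r)\P(|\xi|\le r)-\E[\xi;|\xi|\le r]^2\Big)\ge\frac{t^2K(r)}3 .
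\end{align*}
The last inequality holds because $r$ is large and $\E\xi=0$. Consequently
\begin{equation}\label{e:high}
|\varphi(t)|^n\le\exp\big(-(|t|z)^{3/2}/24\big).
\end{equation}
To obtain \eqref{e:L1}, first choose $M$ so that, by \eqref{e:high}, the region
$|t|>M/z$ contributes at most $\omega/(2z)$. Then choose $q$, and after it
$\eta_0$, so that the right-hand side of \eqref{e:low} is at most $\omega/(4M)$
for large $j$.

We finish by smoothing with a band-limited function, as in the proof of Stone's
local limit theorem \cite{St}. Fix a nonzero Schwartz function $\chi_0\ge0$ whose
Fourier transform has compact support. For $\lambda$ sufficiently large, the
function $x(1-x)\chi_0(\lambda(x-1/2))$ has positive integral. A small multiple
$\chi$ of it satisfies $\chi\le\1_{(0,1)}$, and its Fourier transform has compact
support. Put $y':=\tau y$, with $\tau\in(0,1)$ to be chosen, and
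$g(x):=\chi((x-u)/y')$.

Let $\Gamma$ be centred normal with variance $nV$. Its density is at least
$c_1/z$ at $u$ and has Lipschitz constant at most $z^{-2}$. Since $y'\le\tau z$,
a sufficiently small absolute constant $\tau$ gives
$$
\E g(\Gamma)\ge\frac{y'}z\Big(c_1\int_\R\chi(x)\,dx-\tau\int_\R|x\chi(x)|\,dx\Big)
\ge c_2\frac{y'}z .
$$
The Fourier transform of $g$ is bounded by $y'\|\chi\|_1$. As
$y'\ge\tau z^{2/3}/2$, it vanishes for $|t|>z^{-3/5}$ when $z$ is large. Take
$\omega:=c_2/(2\|\chi\|_1)$. By Fourier inversion and \eqref{e:L1},
$$
\P\big(-S_n\in(u,u+y]\big)\ge\E g(-S_n)\ge\E g(\Gamma)-\frac{\omega\|\chi\|_1y'}z
\ge\frac{c_2\tau}2\,\frac yz .
$$
\qed

\end{document}
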